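\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\title{An Elementary Proof of the Kinetic Limit at a Traffic Junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holle proved that a Bhatnagar--Gross--Krook model on a traffic junction, coupled by
maximum entropy dissipation, converges to the unique entropy solution of the
corresponding macroscopic problem. We give a short proof of this theorem under the same
assumptions. Stationary kinetic layers are replaced by half-line solutions with constant
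data, which are monotone in time and are controlled by one moment identity. Compactness
follows from the $L^1$--contraction and a single entropy inequality. Apart from textbook
facts, only Kru\v{z}kov's inequality and the Lax--Hopf formula are used.
\end{abstract}

\maketitle

\section{Introduction}

A conservation law on a network consists of one equation on each arc of a graph and a
coupling condition at each vertex, see \cite{BCGHP,GHP}. For vehicular traffic the basic
equation is the Lighthill--Whitham--Richards (LWR) model. Holden and Risebro \cite{HR95}
coupled it at a junction through an optimization problem. Andreianov, Coclite and
Donadello \cite{ACD} showed that the coupling selected by vanishing viscosity is
$L^1$--contractive, and they identified the viscous limit by comparison with stationary
profiles.

Coupling conditions can also be derived from kinetic models, usually through an analysis
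of the layers at the junction \cite{BK}. Holle \cite{Ho} interpreted the Holden--Risebro
condition as maximum entropy dissipation and proved that it is the limit of a coupled
Bhatnagar--Gross--Krook (BGK) model. His proof relies on Panov's compactness theorem for
measure--valued solutions, on Vasseur's construction of stationary kinetic layers
\cite{Va}, and on the strong trace theorems of Kwon--Vasseur and Panov \cite{KV,Pa}. The
purpose of this paper is to prove Holle's theorem without these three tools.

We recall the setting of \cite{Ho}. There are incoming roads $\Omega_i=(-\infty,0)$,
$i=1,\dots,n$, and outgoing roads $\Omega_j=(0,\infty)$, $j=n+1,\dots,n+m$. The densities
solve
\begin{equation}\label{eq:LWR}
 \partial_t\rho_h+\partial_xf_h(\rho_h)=0\qquad t>0,\ x\in\Omega_h,\ h=1,\dots,n+m,
\end{equation}
and take values in intervals $K_h=[a_h,b_h]\ni0$. The fluxes satisfy:
\begin{enumerate}[label={\bf(f.\arabic*)}]
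 \item\label{f1} $f_h\colon K_h\to[0,\infty)$ is Lipschitz;
 \item\label{f2} $f_h$ is concave and vanishes at $a_h$ and $b_h$;
 \item\label{f3} $\sum_if_i(0)=\sum_jf_j(0)$;
 \item\label{f4} there is no non-trivial interval on which $f_h'$ is constant.
\end{enumerate}
The junction is described by entropies $\hat\eta_h$ and priority functions
$\Pi^M=(\Pi^M_h)_h$, $M\in\R$:
\begin{enumerate}[label={\bf($\boldsymbol\eta$.\Alph*)}]
 \item\label{eta} $\hat\eta_h\colon\R\to\R$ is convex;
\end{enumerate}
\begin{enumerate}[label={\bf($\boldsymbol\Pi$.\arabic*)}]
 \item\label{Pi} $\Pi_h^M$ is a non-decreasing map of $[0,1]$ onto
 $I_h(M)=\{\rho\in K_h\,|\,\hat\eta_h'(\rho-)\le M\le\hat\eta_h'(\rho+)\}$.
\end{enumerate}
Here $\hat\eta_h'(a_h-)=-\infty$ and $\hat\eta_h'(b_h+)=\infty$ by convention. These
assumptions are in force throughout. We write $\mathcal C=\{\Pi^M(z)\,|\,M\in\R,\
z\in[0,1]\}$ for the set of junction states.

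\begin{definition}\label{def:RP}
Given $u\in\prod_hK_h$ and $\hat\rho\in\mathcal C$, solve for each $h$ the standard
Riemann problem with datum $u_h$ in $\Omega_h$ and $\hat\rho_h$ outside $\Omega_h$. Let
$k_h$ be the trace of the solution at $x=0$, taken from $\Omega_h$. If $\hat\rho$ is
chosen such that $\sum_if_i(k_i)=\sum_jf_j(k_j)$, we set $\RP(u)=k$.
\end{definition}

\begin{definition}\label{def:Cauchy}
Functions $\rho_h\colon(0,\infty)\times\Omega_h\to K_h$ solve the generalized Cauchy
problem with data $\rho_{0,h}\in L^1(\Omega_h,K_h)$ if the following holds.
\begin{itemize}
 \item For all convex $\eta$, with entropy flux $Q'=\eta'f_h'$, and all
 $0\le\phi\in\mathcal D(\R\times\Omega_h)$,
 \begin{equation}\label{eq:entropy}
  \int_0^\infty\!\!\int_{\Omega_h}\eta(\rho_h)\,\partial_t\phi+Q(\rho_h)\,\partial_x\phi
  \dd x\dd t+\int_{\Omega_h}\eta(\rho_{0,h})\,\phi(0,x)\dd x\ge0.
 \end{equation}
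 \item There are measurable $\rho_h(t,0)\in K_h$ such that, for a.e.\ $t>0$, we have
 $Q(\rho_h(t,x))\to Q(\rho_h(t,0))$ as $x\to0$ in $\Omega_h$ for all entropy fluxes $Q$,
 and $\RP(\rho(t,0))=\rho(t,0)$.
\end{itemize}
\end{definition}

The kinetic approximation is the BGK model of Perthame and Tadmor \cite{PT},
\begin{equation}\label{eq:BGK0}
 \partial_tg_h+f_h'(\xi)\,\partial_xg_h=\frac{\chi(\rho_{g_h},\xi)-g_h}{\epsilon},
 \qquad\rho_{g_h}=\int_{K_h}g_h\dd\xi,\qquad\sgn(\xi)\,g_h=|g_h|\le1,
\end{equation}
for $t>0$, $x\in\Omega_h$, $\xi\in K_h$, where
$\chi(\rho,\xi)=\mathbf 1_{\xi<\rho}-\mathbf 1_{\xi<0}$. Let
$\Gamma_i^{\rm out}=\{f_i'<0\}$ and $\Gamma_j^{\rm out}=\{f_j'>0\}$ be the sets of $\xi$
whose characteristics leave the junction.\footnote{The formulas defining
$\Gamma_h^{\rm in}$ and $\Gamma_h^{\rm out}$ in \cite[Section~2.1]{Ho} have the opposite
signs. We follow the verbal definition, which is the one used in the proofs there.}
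Holle's coupling condition $\Psi$ requires that for a.e.\ $t$ there is
$\hat\rho(t)\in\mathcal C$ with
\begin{equation}\label{eq:Psi}
 g_h(t,0,\cdot)=\chi(\hat\rho_h(t),\cdot)\ \text{ on }\Gamma_h^{\rm out},\qquad
 \sum_i\int_{K_i}f_i'\,g_i(t,0,\xi)\dd\xi=\sum_j\int_{K_j}f_j'\,g_j(t,0,\xi)\dd\xi.
\end{equation}
We prove the following result, which contains \cite[Theorem~1]{Ho}.

\begin{theorem}\label{thm:main}
Assume \ref{f1}--\ref{f4}, \ref{eta}, \ref{Pi} and let
$\rho_{0,h}\in L^1(\Omega_h,K_h)$. For each $\epsilon>0$, the problem
\eqref{eq:BGK0}--\eqref{eq:Psi} has a unique solution $g^\epsilon$ with
$g_h^\epsilon(0,x,\xi)=\chi(\rho_{0,h}(x),\xi)$. There are
$\rho_h\in C([0,\infty),L^1(\Omega_h,K_h))$ such that, as $\epsilon\to0$,
\[
 \int_{K_h}g_h^\epsilon\dd\xi\to\rho_h\qquad
 \text{in }C([0,T],L^1(\Omega_h))\text{ for all }T>0,
\]
and hence almost everywhere along a subsequence. The limit is the unique solution in the
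sense of Definition~\ref{def:Cauchy}.
\end{theorem}

The limit $x\to0$ in Definition~\ref{def:Cauchy} is taken in $L^1_{\rm loc}$ with respect
to $t$ in \cite{Ho}. We obtain it as an essential limit for a.e.\ fixed $t$, while
uniqueness needs only the weaker property. The theorem therefore holds with either
reading.

The main simplification concerns the junction. One has to compare $g^\epsilon$ with
kinetic solutions close to a given fixed point $k$ of $\RP$. These need not be stationary,
and they need not conserve mass at the junction exactly. We start from the equilibrium
$\chi(k_h,\cdot)$ on each road separately and freeze the junction state. The solution is
then monotone in time, so the $L^1$--error of its boundary flux equals the mass it has
gained or lost. One integration by parts shows that this mass is $O(\sqrt\epsilon)$
(Proposition~\ref{prop:layer}). Sonic states and stationary shocks, the latter of which
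need a separate argument in \cite{Ho}, are covered by the same computation.

No result of \cite{Ho} is used, but we keep its general plan, its observation that the
order of $\mathcal C$ makes $\Psi$ contractive, and the fixed point construction going
back to \cite{PT}. The treatment of the Riemann solver and the uniqueness argument follow
\cite{AKR,ACD}. For the convergence of the BGK model with prescribed boundary data see
\cite{NOV,IV}. Monotonicity in time of solutions starting from a subsolution is a
classical device \cite{Sa}, and our multiplier $x+\epsilon f'(\xi)$ is a perturbed test
function in the sense of \cite{Ev89}. The compactness proof is a kinetic version of the
singular mapping method \cite{Te,To}. The trace lemma uses the minimizing lines familiar
from the explicit formulas in \cite{LeF,JG}; see also \cite{Mo} for traces in the strictly
convex case.

\subsection{Outline of the paper}
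Section~\ref{sec:LWR} treats traces and the Riemann solver. Section~\ref{sec:BGK} contains
the basic inequality for the BGK model. In Section~\ref{sec:wp} we solve this model and
estimate the comparison solutions. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:limit}, and Section~\ref{sec:outlook} comments on the assumptions.

\section{The LWR Model on Networks}\label{sec:LWR}

\subsection{Introductory remarks}
We reflect the incoming roads. From now on every road is $(0,\infty)$, with flux
$F_i=-f_i$ or $F_j=f_j$, and conservation at the junction means that the fluxes sum to
zero. We put $v_h=F_h'$ and fix $L>\max_h\|v_h\|_\infty$. By \ref{f2} and \ref{f4}, $F_h$
is strictly convex or strictly concave, so $v_h\ne0$ almost everywhere. The Kru\v{z}kov
flux is
\[
 G_h(u,k)=\sgn(u-k)\,(F_h(u)-F_h(k)).
\]
If $\sigma_h$ is the maximum point of $f_h$, then
\begin{equation}\label{eq:sing}
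 G_h(\cdot,\sigma_h)\text{ is continuous and strictly monotone on }K_h.
\end{equation}
It suffices to check \eqref{eq:entropy} for $\eta=|\cdot-k|$, $k\in K_h$, since up to a
constant every piecewise affine convex function on $K_h$ is a positive combination of
these.

We omit $h$ when a single road is considered. Integrals without limits extend over
$t>0$, $x>0$, $\xi\in K_h$. The symbol $\|\cdot\|$ denotes the $L^1$--norm in $x$ or in
$(x,\xi)$, summed over the roads under consideration. A \emph{test function} is a
non-negative Lipschitz function with compact support in $[0,\infty)^2$. Constants $C$ do
not depend on $\epsilon$. We use two classical results.

\begin{theorem}\label{thm:classical}
Let $F$ be Lipschitz on $K$ with $|F'|<L$.
\begin{enumerate}[label=(\roman*)]
 \item \emph{(Kru\v{z}kov \cite{Kr}, see also \cite[Chapter~2]{HR15}.)} Two entropy
 solutions with data $\rho_0,\bar\rho_0$ satisfy
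 \begin{equation}\label{eq:Kr}
  \iint|\rho-\bar\rho|\,\partial_t\phi+G(\rho,\bar\rho)\,\partial_x\phi\dd x\dd t
  +\int|\rho_0-\bar\rho_0|\,\phi(0,x)\dd x\ge0
 \end{equation}
 for all test functions vanishing on $x=0$. In particular, the speed of propagation is
 less than $L$.
 \item \emph{(Lax--Hopf formula, \cite[Sections~3.3--3.4]{Ev}.)} Let $F$ be convex,
 $\ell(c)=\max_{\xi\in K}(c\xi-F(\xi))$, and let $U_0$ be Lipschitz on $\R$ with
 $U_0'\in K$. If $\rho$ is the entropy solution on $\R$ with datum $U_0'$, then
 \[
  U(t,x)=\min_{|c|\le L}\{U_0(x-ct)+t\,\ell(c)\}
  \quad\text{satisfies}\quad\partial_xU=\rho,\quad\partial_tU=-F(\rho).
 \]
\end{enumerate}
\end{theorem}

Part (ii) is usually stated for smooth, uniformly convex $F$. The general case follows by
approximating $F$, using the standard $BV$-- and $L^1$--estimates.

\subsubsection*{Traces of entropy solutions}
For convergence in $L^1_{\rm loc}$ with respect to $t$, the next lemma is a special case
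of \cite{Pa}. Strict convexity allows a direct proof of the pointwise statement.

\begin{lemma}\label{lem:trace}
Let $\rho\in C([0,\infty),L^1((0,\infty),K))$ be an entropy solution on one road. Then
$\rho(t,0)=\operatorname{ess\,lim}_{x\to0}\rho(t,x)$ exists for a.e.\ $t>0$.
\end{lemma}

\begin{proof}
Changing the sign of $\rho$ if necessary, we assume that $F$ is strictly convex. Then
$\ell$ is $C^1$, and $\ell'(c)$ is the unique maximizer in its definition. Thus
$c\,\ell'(c)-\ell(c)=F(\ell'(c))$.

\step1 Let $U$ be Lipschitz on $[0,\infty)^2$ with $\partial_xU=\rho$ and
$\partial_tU=-F(\rho)$. Since $\partial_tU+c\,\partial_xU\le\ell(c)$, any points
$X=(\tau,y)$, $Y=(t,x)$ with $\tau<t$ satisfy
\begin{equation}\label{eq:sub}
 U(Y)-U(X)\le(t-\tau)\,\ell(c),\qquad c=\frac{x-y}{t-\tau}.
\end{equation}
Write $X\prec Y$ if $X=Y$, or if equality holds in \eqref{eq:sub} and $|c|\le L$. This
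relation is closed. By \eqref{eq:sub} and the convexity of $\ell$ it is transitive, and
$X\prec Y$ implies $X\prec Z\prec Y$ for all $Z$ on the segment from $X$ to $Y$.

Near an interior point $Y$, the function $\rho$ agrees with a solution on $\R$ started at
a slightly earlier time, by Theorem~\ref{thm:classical}(i). Hence
Theorem~\ref{thm:classical}(ii) gives a point $X\ne Y$ with $X\prec Y$. By transitivity,
an earliest point of the compact set $\{X\,|\,X\prec Y\}$ lies on the boundary of the
quadrant.

\step2 Fix $t>0$ such that $U(\cdot,0)$ has a derivative $-\beta$ at $t$. Among the
boundary points $X\prec(t,x)$, let $X(x)=(\tau(x),y(x))$ be the one with largest $y-\tau$,
and let $c(x)$ be the slope in \eqref{eq:sub}. Varying $x$ in \eqref{eq:sub} with $X$
fixed shows that $\rho(t,x)=\ell'(c(x))$ for a.e.\ $x$.

The function $y(x)-\tau(x)$ is non-decreasing. Otherwise the segments belonging to some
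$x<x'$ would meet at a point $Z$, and $X(x)\prec Z\prec(t,x')$ would contradict the choice
of $X(x')$. So $X(x)$ converges as $x\to0$. If $\lim\tau(x)<t$, then $c(x)$ converges and
we are done.

Otherwise $\delta=t-\tau(x)\to0$, and $y(x)=0$, $c(x)\in(0,L]$ for small $x$. For
$\lambda>0$, \eqref{eq:sub} gives
\[
 U(t-\delta,0)+\delta\,\ell(c(x))=U(t,x)
 \le U(t-\lambda\delta,0)+\lambda\delta\,\ell(c(x)/\lambda).
\]
Subtract $U(t,0)$ and divide by $\delta$. For every limit point $c\ge0$ of $c(x)$, we find
that $\lambda\mapsto\lambda(\beta+\ell(c/\lambda))$ is minimal at $\lambda=1$.
Differentiation yields $F(\ell'(c))=\beta$. Since $F$ is injective to the right of its
minimum point $\ell'(0)$, the value $\ell'(c)$ is the same for all limit points.
\end{proof}

\subsection{The Riemann solver}
The entropies and priorities enter the proof only through the following fact.

\begin{lemma}\label{lem:curve}
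There are a compact interval $S$ and continuous non-decreasing surjections
$p_h\colon S\to K_h$ such that $\mathcal C=\{(p_h(s))_h\,|\,s\in S\}$.
\end{lemma}

\begin{proof}
The interval $I_h(M)$ is the subdifferential of the convex function
$M\mapsto\max_{\rho\in K_h}(M\rho-\hat\eta_h(\rho))$. It equals $\{a_h\}$ near
$M=-\infty$ and $\{b_h\}$ near $M=\infty$. Hence $\mathcal C$ is totally ordered for the
componentwise order, and the intervals $\sum_hI_h(M)$ cover $S=[\sum_ha_h,\sum_hb_h]$.
Each $\Pi_h^M$ is monotone and onto, thus continuous, so $\sum_h\Pi_h^M$ maps $[0,1]$ onto
$\sum_hI_h(M)$. Therefore $\hat\rho\mapsto\sum_h\hat\rho_h$ is an increasing bijection
from $\mathcal C$ to $S$. The components of its inverse are non-decreasing and
$1$--Lipschitz.
\end{proof}

Recall the Godunov flux
\[
 \Phi_h(p,u)=\min_{[p,u]}F_h\quad\text{if }p\le u,\qquad
 \Phi_h(p,u)=\max_{[u,p]}F_h\quad\text{if }p\ge u.
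\]
It is continuous, non-decreasing in $p$ and non-increasing in $u$. Consider the standard
Riemann problem with left state $p$ and right state $u$. By the envelope construction of
its solution \cite[Chapter~2]{HR15}, the trace $k$ at $x=0+$ is the point between $p$ and
$u$, nearest to $u$, at which this extremum is attained. Consequently
\begin{equation}\label{eq:Riem}
 F_h(k)=\Phi_h(p,u)=\Phi_h(p,k),\qquad G_h(u,k)=|F_h(u)-F_h(k)|,
\end{equation}
and $F_h(k)=F_h(u)$ only if $k=u$. We define
\[
 \mathcal G=\Big\{k\in\prod_hK_h\ \Big|\ \sum_hF_h(k_h)=0,\text{ and for some }s\in S:\
 \Phi_h(p_h(s),k_h)=F_h(k_h)\text{ for all }h\Big\}.
\]

\begin{proposition}\label{prop:germ}
The map $\RP$ is well defined, and the following are equivalent:
\[
 \text{(i) }\RP(u)=u;\qquad\text{(ii) }u\in\mathcal G;\qquad
 \text{(iii) }\sum_hG_h(u_h,k_h)\le0\text{ for all }k\in\mathcal G.
\]
\end{proposition}

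\begin{proof}
The continuous function $s\mapsto\sum_h\Phi_h(p_h(s),u_h)$ has a zero, because
$\Phi_h(a_h,u_h)\le0\le\Phi_h(b_h,u_h)$. Its summands are non-decreasing, so their values
$\gamma_h$ are the same at all zeros. These values determine the traces: $k_h$ is the
solution of $F_h(k_h)=\gamma_h$ nearest to $u_h$, taken on the left if
$\gamma_h\le F_h(u_h)$ and on the right otherwise. Thus $\RP$ is well defined. By
\eqref{eq:Riem} it takes values in $\mathcal G$, so (i) implies (ii).

Let $u,k\in\mathcal G$ have parameters $s,s'$. By symmetry we may assume $s\ge s'$. If
$u_h<k_h$, then
\[
 F_h(u_h)=\Phi_h(p_h(s),u_h)\ge\Phi_h(p_h(s'),k_h)=F_h(k_h).
\]
Hence $G_h(u_h,k_h)\le F_h(u_h)-F_h(k_h)$ in all cases, and summation gives (iii).

Finally, apply (iii) with $k=\RP(u)$. By \eqref{eq:Riem} we get $F_h(u_h)=F_h(k_h)$ for
all $h$, so $k=u$.
\end{proof}

\section{A BGK Model on Networks}\label{sec:BGK}

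\subsection{Reformulation of the model}
Let $E_u(\xi)=\mathbf 1_{\xi<u}$. For $u,k\in K$ we have
\begin{equation}\label{eq:E}
 \int vE_u\dd\xi=F(u),\qquad\int|E_u-E_k|\dd\xi=|u-k|,\qquad
 \int v\,|E_u-E_k|\dd\xi=G(u,k).
\end{equation}
We replace $g_h$ by $g_h+E_0$ and keep the name. Then \eqref{eq:BGK0} becomes
\begin{equation}\label{eq:BGK}
 \partial_tg+v(\xi)\,\partial_xg=\frac{E_{\rho_g}-g}{\epsilon},\qquad
 \rho_g=a+\int g\dd\xi,\qquad0\le g\le1,
\end{equation}
on each road. By Lemma~\ref{lem:curve} and \ref{f3}, the coupling condition
\eqref{eq:Psi} becomes
\begin{gather}
 g_h(t,0,\xi)=E_{p_h(s(t))}(\xi)\quad\text{if }v_h(\xi)>0,\qquad
 \text{for some }s(t)\in S,\label{eq:bc}\\
 \sum_hq_h(t)=0,\qquad\text{where }q_h(t)=\int v_h\,g_h(t,0,\xi)\dd\xi.\label{eq:cons}
\end{gather}
We also need the linear equation with a given measurable $w(t,x)\in K$,
\begin{equation}\label{eq:lin}
 \partial_tg+v(\xi)\,\partial_xg=\frac{E_w-g}{\epsilon}.
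\end{equation}
A bounded distributional solution of \eqref{eq:lin} is Lipschitz along almost every
characteristic. It therefore has traces at $t=0$ and $x=0$, is continuous in $t$ with
values in $L^1_{\rm loc}$, and is given by Duhamel's formula.

\subsection{A kinetic \texorpdfstring{$L^1$}{L1}--inequality}
For two solutions $g,\bar g$ on a road, with initial data $g_0,\bar g_0$, we set
\begin{align*}
 J(\phi)&=\iiint|g-\bar g|\,(\partial_t\phi+v\,\partial_x\phi)\dd\xi\dd x\dd t
 +\iint|g_0-\bar g_0|\,\phi(0,x)\dd\xi\dd x,\\
 B(t)&=\int v\,|g-\bar g|(t,0,\xi)\dd\xi.
\end{align*}

\begin{proposition}\label{prop:Kato}
\begin{enumerate}[label=(\roman*)]
 \item If $g,\bar g$ solve \eqref{eq:lin} with $w,\bar w$, then every test function
 satisfies
 \begin{equation}\label{eq:Kato}
  J(\phi)+\int B(t)\,\phi(t,0)\dd t\ge
  \frac1\epsilon\iint\Big(\int|g-\bar g|\dd\xi-|w-\bar w|\Big)\,\phi\dd x\dd t.
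 \end{equation}
 The right-hand side is non-negative if $g,\bar g$ solve \eqref{eq:BGK}.
 \item If $(g_h)_h$ and $(\bar g_h)_h$ satisfy \eqref{eq:bc}, with parameters $s(t)$ and
 $\bar s(t)$, then
 \begin{equation}\label{eq:B}
  \sum_hB_h(t)\le\Big|\sum_h\big(q_h(t)-\bar q_h(t)\big)\Big|.
 \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Along characteristics we have
$\epsilon(\partial_t+v\,\partial_x)|g-\bar g|\le|E_w-E_{\bar w}|-|g-\bar g|$. Integration
against $\phi$ gives \eqref{eq:Kato}. The last claim in (i) follows from
$|\rho_g-\rho_{\bar g}|\le\int|g-\bar g|\dd\xi$.

For (ii), let $\theta=1$ if $s(t)\ge\bar s(t)$ and $\theta=-1$ otherwise. At $x=0$ we have
$v_h|g_h-\bar g_h|\le\theta\,v_h(g_h-\bar g_h)$. Indeed, this is an equality for $v_h>0$
by \eqref{eq:bc}, and it is trivial for $v_h\le0$. Integrate in $\xi$ and sum over $h$.
\end{proof}

\section{Well-posedness of the BGK Model}\label{sec:wp}

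\begin{theorem}\label{thm:wp}
Let $\epsilon>0$ and let the initial data be measurable with values in $[0,1]$.
\begin{enumerate}[label=(\roman*)]
 \item The problem \eqref{eq:BGK}--\eqref{eq:cons} has a unique solution. Any two
 solutions satisfy
 \begin{equation}\label{eq:contr}
  \|g(t)-\bar g(t)\|\le\|g_0-\bar g_0\|\qquad\text{for all }t\ge0.
 \end{equation}
 \item On a single road and for $p\in K$, equation \eqref{eq:BGK} has a unique solution
 with $g(t,0,\xi)=E_p(\xi)$ for $v(\xi)>0$. It is non-decreasing with respect to $g_0$
 and $p$.
 \item In both cases, if $g_0=E_k$ for $x_1<x<x_2$ on some road, where $k\in K$ and
 $0\le x_1<x_2\le\infty$, then $g=E_k$ for $x_1+Lt<x<x_2-Lt$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step1 Given $w=(w_h)_h$, we solve \eqref{eq:lin} with \eqref{eq:bc}--\eqref{eq:cons}.
Where $v_h<0$, the solution is determined by the initial data, and it lies in $[0,1]$. The
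continuous non-decreasing function
\[
 s\mapsto\sum_h\Big(\int_{v_h>0}v_hE_{p_h(s)}\dd\xi
 +\int_{v_h<0}v_h\,g_h(t,0,\xi)\dd\xi\Big)
\]
is at most $0$ at $\min S$ and at least $\sum_h\int v_h\dd\xi=0$ at $\max S$. Let $s(t)$
be its smallest zero, which is measurable in $t$. Now \eqref{eq:bc} determines
$g_h\in[0,1]$ where $v_h>0$. Put $\Lambda(w)=(\rho_{g_h})_h$.

\step2 By a cut-off argument we may use $\phi=e^{-x-(L+1)t}$ in \eqref{eq:Kato}. Since
$\partial_t\phi+v_h\partial_x\phi\le-\phi$ and $\sum_hB_h\le0$ by \eqref{eq:B}, the
solutions belonging to $w$ and $\bar w$ satisfy
\[
 (1+\epsilon)\sum_h\iiint|g_h-\bar g_h|\,\phi\dd\xi\dd x\dd t
 \le\sum_h\iint|w_h-\bar w_h|\,\phi\dd x\dd t.
\]
Thus $\Lambda$ is a strict contraction for the norm of $L^1(\phi\dd x\dd t)$, and its
fixed point gives a solution. For two solutions, Proposition~\ref{prop:Kato} yields
$\sum_hJ_h(\phi)\ge0$ for all test functions. Let $\phi$ approximate the indicator of
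$\{t<T,\ x<R-Lt\}$ and let $R\to\infty$. This proves \eqref{eq:contr} and uniqueness.

\step3 The same argument applies to (ii), where $B\le0$ because the prescribed boundary
values agree. Here Duhamel's formula is non-decreasing in $w$, $g_0$ and $p$. So ordered
data give ordered Picard iterates, and hence ordered solutions. For (iii), use
\eqref{eq:Kato} with the constant solution $\bar g=E_k$ and with $\phi$ approximating the
indicator of $\{t<T,\ x_1+Lt<x<x_2-Lt\}$, first for finite $x_2$.
\end{proof}

\subsection{Comparison solutions on a single road}
The next estimate takes the place of the stationary layers.

\begin{proposition}\label{prop:layer}
Let $p,k\in K$ satisfy $\Phi(p,k)=F(k)$. Let $\bar g$ be the solution in
Theorem~\ref{thm:wp}(ii) with $\bar g_0=E_k$, and let $\bar q$ be its flux at $x=0$. Then,
for all $T>0$,
\[
 \|\bar g(T)-E_k\|=\int_0^T|\bar q(t)-F(k)|\dd t\le3L\,|K|\sqrt{\epsilon T}.
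\]
\end{proposition}

\begin{proof}
Let $\theta=1$ if $p\ge k$ and $\theta=-1$ otherwise. The function
$\omega=\theta(\bar g-E_k)$ vanishes for $t=0$ and for $x>Lt$, and it solves
\begin{equation}\label{eq:omega}
 \partial_t\omega+v\,\partial_x\omega=\theta\,\frac{E_{\rho_{\bar g}}-\bar g}{\epsilon}.
\end{equation}

\step1 By Theorem~\ref{thm:wp}(ii), $\bar g$ lies between the constant solutions $E_k$ and
$E_p$. Hence $0\le\omega\le1$, and $\rho_{\bar g}$ lies between $k$ and $p$. The
assumption $\Phi(p,k)=F(k)$ therefore gives
\begin{equation}\label{eq:sign}
 \theta\,\big(F(\rho_{\bar g})-F(k)\big)\le0.
\end{equation}
For $\tau>0$, the shift $\bar g(\cdot+\tau)$ has the same boundary data as $\bar g$, and
$\theta\bar g(\tau)\ge\theta\bar g(0)$. By comparison, $\omega$ is non-decreasing in $t$,
and so is $\mu(t)=\|\omega(t)\|$. Integration of \eqref{eq:omega} gives
$\mu'=\theta(\bar q-F(k))$. Thus $\mu'=|\bar q-F(k)|$, which is the asserted identity.

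\step2 Multiply \eqref{eq:omega} by $x+\epsilon v$ and integrate. Since
$\int(E_{\rho_{\bar g}}-\bar g)\dd\xi=0$, we obtain
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\iint(x+\epsilon v)\,\omega\dd\xi\dd x
 &=\iint v\,\big(\omega+\theta(E_{\rho_{\bar g}}-\bar g)\big)\dd\xi\dd x
   +\epsilon\int v^2\omega(t,0,\xi)\dd\xi\\
 &=\int\theta\,\big(F(\rho_{\bar g})-F(k)\big)\dd x
   +\epsilon\int v^2\omega(t,0,\xi)\dd\xi\ \le\ \epsilon L^2|K|
\end{align*}
by \eqref{eq:sign}. Together with $\mu(T)\le L|K|T$ this gives
$\iint x\,\omega(T)\dd\xi\dd x\le2\epsilon L^2|K|T$. Splitting the road at $x=\delta$, we
get $\mu(T)\le|K|\,(\delta+2\epsilon L^2T/\delta)$. Choose $\delta=L\sqrt{\epsilon T}$.
\end{proof}

\section{Existence and Uniqueness for the LWR Model}\label{sec:limit}

Let $g^\epsilon$ be the solution of \eqref{eq:BGK}--\eqref{eq:cons} with data
$E_{\rho_{0,h}}$, and write $\rho_h^\epsilon=\rho_{g_h^\epsilon}$.

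\subsection{Interior relaxation}

\begin{proposition}\label{prop:compact}
Every sequence $\epsilon\to0$ has a subsequence along which
\[
 \rho_h^\epsilon\to\rho_h\ \text{ in }C([0,T],L^1)\text{ for all }T>0,\qquad
 g_h^\epsilon\to E_{\rho_h}\ \text{ in }L^1_{\rm loc}([0,\infty)^2\times K_h).
\]
The limit satisfies the entropy inequalities \eqref{eq:entropy}.
\end{proposition}

\begin{proof}
\step1 \emph{Relaxation.} On each road, $g^\epsilon-E_{\rho^\epsilon}$ has the sign of
$\xi-\rho^\epsilon$ and zero integral in $\xi$. Hence
\[
 D^\epsilon:=\int|\xi-\rho^\epsilon|\,|g^\epsilon-E_{\rho^\epsilon}|\dd\xi
 =\int\xi\,(g^\epsilon-E_{\rho^\epsilon})\dd\xi
 =-\epsilon\Big(\partial_t\int\xi g^\epsilon\dd\xi
 +\partial_x\int\xi vg^\epsilon\dd\xi\Big).
\]
The integral of $D^\epsilon$ over $(0,T)\times(0,R)$ is thus at most $C\epsilon(T+R)$.
Since $\int|g^\epsilon-E_{\rho^\epsilon}|\dd\xi\le2\delta+D^\epsilon/\delta$ for all
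$\delta>0$, we conclude that
\begin{equation}\label{eq:relax}
 g^\epsilon-E_{\rho^\epsilon}\to0\qquad\text{in }L^1_{\rm loc}([0,\infty)^2\times K).
\end{equation}

\step2 \emph{Step functions.} Suppose that the $\rho_{0,h}$ are step functions supported
in $[0,R]$. By Theorem~\ref{thm:wp}(iii), $g^\epsilon(\tau)$ differs from $g^\epsilon(0)$
only within distance $L\tau$ of the junction and of the finitely many jumps. So
\eqref{eq:contr} gives
\begin{equation}\label{eq:time}
 \|g^\epsilon(t+\tau)-g^\epsilon(t)\|\le\|g^\epsilon(\tau)-g^\epsilon(0)\|\le C\tau.
\end{equation}
On each road consider the uniformly bounded functions
\[
 e^\epsilon=\int|g^\epsilon-E_\sigma|\dd\xi,\qquad
 z^\epsilon=\int v\,|g^\epsilon-E_\sigma|\dd\xi.
\]
By \eqref{eq:time}, $\partial_te^\epsilon$ and $\partial_tz^\epsilon$ are locally bounded
measures, uniformly in $\epsilon$. By \eqref{eq:Kato} with $\bar g=E_\sigma$, the
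distribution $\partial_te^\epsilon+\partial_xz^\epsilon$ is non-positive in
$(0,\infty)^2$. Testing it with a cut-off function shows that it is a locally bounded
measure as well, uniformly in $\epsilon$. Hence $z^\epsilon$ is bounded in
$BV_{\rm loc}((0,\infty)^2)$, and a subsequence converges almost everywhere.

By \eqref{eq:relax} and \eqref{eq:E}, $z^\epsilon-G(\rho^\epsilon,\sigma)\to0$ in
$L^1_{\rm loc}$. So \eqref{eq:sing} shows that a further subsequence of $\rho^\epsilon$
converges almost everywhere. As $\rho^\epsilon$ is bounded and vanishes for $x>R+Lt$, it
converges in $L^1((0,T)\times(0,\infty))$. By \eqref{eq:time} it converges in
$C([0,T],L^1)$.

\step3 \emph{General data.} Approximate $\rho_{0,h}$ in $L^1$ by compactly supported step
functions $\rho_{0,h}^l$ with values in $K_h$. By \eqref{eq:contr}, the corresponding
densities satisfy
\[
 \|\rho^\epsilon(t)-\rho^{\epsilon,l}(t)\|\le\|\rho_0-\rho_0^l\|
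 \qquad\text{for all }t,\epsilon.
\]
In particular $\rho^\epsilon\in C([0,\infty),L^1)$. Choose a diagonal subsequence along
which $\rho^{\epsilon,l}$ converges for every $l$. Along it, $\rho^\epsilon$ is a Cauchy
sequence in $C([0,T],L^1)$. The convergence of $g^\epsilon$ follows from
\eqref{eq:relax}.

Finally, take $\bar g=E_k$ in \eqref{eq:Kato}, with $\phi$ vanishing on $x=0$, and let
$\epsilon\to0$. By \eqref{eq:E} this gives \eqref{eq:entropy} for $\eta=|\cdot-k|$.
\end{proof}

\subsection{Convergence at the junction}

\begin{proposition}\label{prop:junction}
Every limit $\rho$ in Proposition~\ref{prop:compact} is a solution in the sense of
Definition~\ref{def:Cauchy}.
\end{proposition}

\begin{proof}
The traces exist by Lemma~\ref{lem:trace}, so only the coupling condition remains. Fix
$k\in\mathcal G$ with parameter $s$. On each road let $\bar g_h^\epsilon$ be the solution
from Proposition~\ref{prop:layer} for the states $p_h(s)$ and $k_h$. This family satisfies
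\eqref{eq:bc}, and $\sum_hq_h^\epsilon=0=\sum_hF_h(k_h)$. For a test function $\phi$
vanishing at $t=0$, Propositions~\ref{prop:Kato} and~\ref{prop:layer} give
\[
 \sum_h\iiint|g_h^\epsilon-\bar g_h^\epsilon|\,(\partial_t\phi+v_h\partial_x\phi)
 \dd\xi\dd x\dd t
 \ge-\sum_h\int|\bar q_h^\epsilon-F_h(k_h)|\,\phi(t,0)\dd t\ge-C\sqrt\epsilon.
\]
Since $g_h^\epsilon\to E_{\rho_h}$ and $\bar g_h^\epsilon\to E_{k_h}$ in $L^1_{\rm loc}$,
we obtain
\[
 \sum_h\iint|\rho_h-k_h|\,\partial_t\phi+G_h(\rho_h,k_h)\,\partial_x\phi\dd x\dd t\ge0.
\]
Take $\phi=\alpha(t)\,(1-x/r)_+$ with $0\le\alpha\in\mathcal D(0,\infty)$ and let $r\to0$.
It follows that $\sum_hG_h(\rho_h(t,0),k_h)\le0$ for a.e.\ $t$. By continuity of $G_h$ and
separability of $\mathcal G$, the exceptional set can be chosen independent of $k$.
Proposition~\ref{prop:germ} gives $\RP(\rho(t,0))=\rho(t,0)$ for a.e.\ $t$.
\end{proof}

\subsection{Uniqueness}

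\begin{proposition}\label{prop:unique}
Two solutions in the sense of Definition~\ref{def:Cauchy} satisfy
$\|\rho(T)-\bar\rho(T)\|\le\|\rho_0-\bar\rho_0\|$ for a.e.\ $T>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:sing}, the convergence of the entropy fluxes as $x\to0$ implies that of
$\rho_h$ and $\bar\rho_h$. For an arbitrary test function $\phi$, insert
$\phi\min\{x/r,1\}$ in \eqref{eq:Kr}, sum over $h$ and let $r\to0$. The derivative of the
cut-off contributes
\[
 \int\sum_hG_h\big(\rho_h(t,0),\bar\rho_h(t,0)\big)\,\phi(t,0)\dd t
\]
to the left-hand side, and this is non-positive by Proposition~\ref{prop:germ}. Hence the
sum over $h$ of \eqref{eq:Kr} holds for all test functions. Let $\phi$ approximate the
indicator of $\{t<T,\ x<R-Lt\}$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kinetic solution exists and is unique by Theorem~\ref{thm:wp}(i). By
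Propositions~\ref{prop:compact} and~\ref{prop:junction}, every sequence $\epsilon\to0$ has
a subsequence along which $\rho^\epsilon$ converges in $C([0,T],L^1)$, for all $T$, to a
solution of the generalized Cauchy problem. This solution is unique by
Proposition~\ref{prop:unique}, so the whole family converges.
\end{proof}

\section{Outlook}\label{sec:outlook}

Outside Lemma~\ref{lem:trace}, assumption \ref{f4} served only to ensure that $f_h$ has a
single maximum point, which gives \eqref{eq:sing} and $v_h\ne0$ almost everywhere. For a
continuous flux which is not constant on any interval, bounded entropy solutions have
boundary traces in $L^1_{\rm loc}$ with respect to $t$ \cite{Pa}. With this result in
place of Lemma~\ref{lem:trace}, and with traces understood in that sense, the proof covers
all concave fluxes with a single maximum point. This includes the triangular fluxes in the
example of \cite[Section~6]{Ho}.

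Proposition~\ref{prop:layer} is quantitative, whereas Proposition~\ref{prop:compact} is
not. We have not investigated the rate of convergence in Theorem~\ref{thm:main} for data
of bounded variation.

\end{document}
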